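\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\barW}{\overline{W}}
\newcommand{\pair}[2]{(\!(#1,#2)\!)}
\newcommand{\dorf}[2]{[\![#1,#2]\!]}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nondegenerate integrations of Courant algebroids]{From degenerate to nondegenerate integrations of Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

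\begin{abstract}
We prove that a Courant algebroid that integrates to a symplectic $2$-groupoid in the usual weak sense also integrates, over the same base, to a finite-dimensional Lie $2$-groupoid whose $2$-simplices form a symplectic manifold. The proof identifies the kernel of a multiplicative $2$-form with the $(-1)$-eigenspace of a holonomy, and constructs on every pseudo-Euclidean vector bundle a multivalued parallel transport for which this eigenspace vanishes. The result applies to all exact Courant algebroids and to all symplectic double groupoids. We also show that the Lie $2$-groupoid attached by Mehta and Tang to $TM\oplus T^*M$ itself carries such a symplectic form if and only if $M$ is parallelizable.
\end{abstract}

\maketitle

\section{Introduction}

The global counterpart of a Poisson manifold is a Lie groupoid whose arrows form a symplectic manifold. Liu, Weinstein, and Xu \cite{lwx} asked what plays this role for a Courant algebroid $E\to M$. \v{S}evera \cite{severa:title} proposed that it should be a Lie $2$-groupoid $X$, with $X_0=M$, whose space $X_2$ of $2$-simplices carries a multiplicative symplectic form. His construction is infinite-dimensional; for exact Courant algebroids it was carried out in \cite{mt:exact}.

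Apart from linear examples \cite{mt:constant}, the finite-dimensional constructions that followed gave up either globality or nondegeneracy. Li-Bland and \v{S}evera \cite{lbs} integrated exact Courant algebroids with a nondegenerate form, but only as germs along $M$. \v{S}evera and \v{S}ira\v{n} \cite{ss} treated arbitrary Courant algebroids, near the units and over small open subsets of $M$. Sheng and Zhu \cite{sz} gave a global integration of exact Courant algebroids without a form. Mehta and Tang \cite{mt:double} obtained global examples by applying the bar construction to symplectic double groupoids, but their $2$-form is degenerate. They had hoped to correct it to a nondegenerate one, and they found no natural way to do so even for $TM\oplus T^*M$. The definition was then weakened. In \cite{mt:constant}, only the pairings induced on the tangent complex along $M$ are required to be nondegenerate. In the theory of shifted symplectic structures \cite{ptvv,getzler,cz}, the $2$-form may moreover fail to be closed, the failure being controlled by a $3$-form on $X_1$.

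In this paper, we show that neither concession is needed. We call a Lie $2$-groupoid \emph{quasi-symplectic} if it carries a form of this weak kind, with or without a $3$-form, and \emph{genuinely symplectic} if in addition there is no $3$-form and $X_2$ is a symplectic manifold (Definition \ref{dfn:quasi}). Our main result, Theorem \ref{thm:main}, is the following.
\begin{quote}
\emph{Every quasi-symplectic $2$-groupoid becomes genuinely symplectic after its space of arrows is replaced by an open cover and a coboundary is added to its $2$-form. The base, the dimensions, and the Courant algebroid are unchanged.}
\end{quote}
Thus a Courant algebroid that is integrable in the weak sense is integrable, globally and in finite dimensions, in the sense that \v{S}evera originally proposed.

Absorbing a $3$-form by means of an open cover is a familiar device, and nondegeneracy near the units is easy to arrange. The difficulty is to obtain nondegeneracy at every point of $X_2$. On a symplectic groupoid, nondegeneracy spreads from the units by translation, and nothing of the kind happens here. Moreover, the base $M$ is part of the Courant algebroid, so we may not replace it by a Morita equivalent atlas over which $E$ is trivial.

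The proof has two parts. First, we show that a generic multiplicative $2$-form assigns to each arrow $e$ from $x$ to $y$ an isometry $U_e:E_x\to E_y$, and that the kernel of the form at a triangle is the $(-1)$-eigenspace of the holonomy of $U$ around that triangle (Theorem \ref{thm:holonomy}). By adding coboundaries, we can prescribe $U_e$ almost at will. The problem is thereby reduced to a question about the vector bundle $E$ alone: can one choose isometries between all pairs of fibers, locally continuously, so that no triangle has holonomy with eigenvalue $-1$? The choice must in general be multivalued. A general position argument is not enough, since the forbidden holonomies form a hypersurface and the triangles vary in continuous families. The second part of the proof shows that such a choice nevertheless exists for every bundle (Theorem \ref{thm:systems}).

As an application, we find that the construction of \cite{mt:double} can be made nondegenerate for every symplectic double groupoid, and that every exact Courant algebroid has a global, finite-dimensional, genuinely symplectic integration. We also account for the difficulty met in \cite{mt:double}: the Lie $2$-groupoid given there for $TM\oplus T^*M$ is genuinely symplectic for some form if and only if $M$ is parallelizable (Theorem \ref{thm:parallel}). In particular, the open cover cannot be omitted.

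We do not address the question of which Courant algebroids are integrable in the weak sense, and our symplectic forms are not canonical. The linear algebra below has precedents in the theory of group-valued moment maps. Proposition \ref{prop:arrow} extends the isomorphism $TG\oplus T^*G\cong G\times(\mathfrak g\oplus\bar{\mathfrak g})$ used in \cite{abm}, and the eigenvalue $-1$ recalls the minimal degeneracy axiom of \cite{amm}. For constant forms on simplicial vector spaces, the difference between the two kinds of nondegeneracy was determined in \cite[\S3]{mt:constant}.

The remaining sections are arranged as follows. In \S\ref{sec:defs}, we recall the definitions and introduce covers. In \S\ref{sec:transport}, we construct the parallel transport, compute the kernel of the form, and describe the Courant algebroid. The result on vector bundles is proved in \S\ref{sec:systems}, and the main theorem in \S\ref{sec:main}. The applications are in \S\ref{sec:applications}.

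\section{Quasi-symplectic $2$-groupoids}\label{sec:defs}

In this section we fix notation and describe the two operations that will be used to improve a form. Manifolds are Hausdorff, second countable, and of constant finite dimension.

\subsection{Definitions}

Let $X$ be a simplicial manifold, and put $M=X_0$. We write $f_i$ and $s_i$ for the face and degeneracy maps, and also for their differentials. The vertices and edges of a simplex $\sigma$ are denoted $\sigma_i$ and $\sigma_{ij}$, and likewise for tangent vectors. Thus an arrow $e\in X_1$ goes from $f_1e$ to $f_0e$, and a triangle $\sigma\in X_2$ has edges $\sigma_{01}=f_2\sigma$, $\sigma_{12}=f_0\sigma$, and $\sigma_{02}=f_1\sigma$. The totally degenerate simplex on $x\in M$, in any dimension, is written $1_x$.

\begin{definition}[\cite{henriques,zhu}]
We say that $X$ is a \emph{Lie $2$-groupoid} if the horn maps $X_q\to\Lambda_{q,k}X$ are surjective submersions for $q\geq1$ and diffeomorphisms for $q\geq3$. It is a \emph{local Lie $2$-groupoid} if they are submersions for $q\ge1$ and injective \'etale maps for $q\geq3$.
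\end{definition}

Our arguments apply equally to both notions. We will often use the following consequence of the horn conditions.
\begin{itemize}
\item[(K)] At any $3$-simplex, tangent vectors to three of the faces that agree on common edges are the faces of a unique tangent vector. Tangent vectors to two faces that agree on their common edge can be completed to such a triple, by filling a $2$-horn.
\end{itemize}

Let $\delta=\sum(-1)^if_i^*$ be the simplicial coboundary. A form is \emph{normalized} if its pullback by every degeneracy map vanishes. Define vector bundles over $M$ by
\[
E_x=T_{1_x}X_1/s_0T_xM,\qquad C_x=\ker f_0\cap\ker f_1\subseteq T_{1_x}X_2,
\]
and define $\rho:E\to TM$ by $\rho[u]=f_1u-f_0u$. A normalized $2$-form $\omega$ on $X_2$ induces pairings \cite{getzler,mt:constant}
\begin{equation}\label{eqn:pairings}
\langle [u],[u']\rangle=\omega(s_1u,s_0u')+\omega(s_1u',s_0u),\qquad \mu(c,t)=\omega(c,s_0s_0t)
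\end{equation}
on $E\times E$ and on $C\times TM$.

\begin{definition}\label{dfn:quasi}
A \emph{(local) quasi-symplectic $2$-groupoid} is a (local) Lie $2$-groupoid $X$ with normalized forms $\omega\in\Omega^2(X_2)$ and $\eta\in\Omega^3(X_1)$ such that
\[
\delta\omega=0,\qquad d\omega+\delta\eta=0,\qquad d\eta=0,
\]
and such that both pairings \eqref{eqn:pairings} are nondegenerate. It is \emph{genuinely symplectic} if, in addition, $\eta=0$ and $\omega$ is nondegenerate at every point of $X_2$.
\end{definition}

The case $\eta=0$ of the first notion is the symplectic $2$-groupoid of \cite{mt:constant}, which superseded the tentative definition in \cite{mt:double}. The second notion is the global version of the strictly-$2$-symplectic local Lie $2$-groupoids of \cite{lbs}.

Let $m=\dim M$, and let $r$ be the rank of $E$. Since $\mu$ is nondegenerate, $C$ has rank $m$. The $2$-horn maps therefore have fibers of dimension $m$, and
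\begin{equation}\label{eqn:dims}
\dim X_1=m+r,\qquad \dim X_2=2m+2r.
\end{equation}

\subsection{Covers}

Let $N\to X_1$ be a surjective submersion, together with a lift $M\to N$ of $s_0$. We define a simplicial manifold $X[N]$, whose $q$-simplices are the simplices $\sigma\in X_q$ equipped with a lift $n_{ij}\in N$ of each edge $\sigma_{ij}$, $i<j$. A monotone map $\alpha$ sends $(\sigma,(n_{ij}))$ to $(\alpha^*\sigma,(n_{\alpha(i)\alpha(j)}))$, where $n_{kk}$ is the given lift of the unit at $\sigma_k$.

\begin{lemma}\label{lemma:refine}
If $X$ is a (local) Lie $2$-groupoid, then so is $X[N]$.
\end{lemma}
\begin{proof}
The case $q=1$ is clear. For $q\geq3$, a horn contains all the edges of the simplex, so the horn map of $X[N]$ is a base change of that of $X$. For $q=2$, it is such a base change preceded by the surjective submersion that forgets the lift of the missing edge.
\end{proof}

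A \emph{cover} of $X$ is $Y=X[N]$, where $N=N_0\sqcup N_1\sqcup\cdots$ is the disjoint union of a countable open cover of $X_1$ and the units are lifted to $N_0$. The map $Y\to X$ is \'etale at each level and is the identity on $M$. We use it to pull back forms without changing notation. A \emph{primitive} on $Y$ is a $2$-form $\beta$ on $N$ such that $d\beta=\eta$ and such that, at the units in $N_0$, the subspace $s_0TM$ lies in the kernel of $\beta$.

\begin{lemma}\label{lemma:primitive}
If $\beta$ is a primitive on $Y$, then $\Omega=\omega+\delta\beta$ is closed, normalized, and satisfies $\delta\Omega=0$. It induces the same pairings \eqref{eqn:pairings} as $\omega$.
\end{lemma}
\begin{proof}
We have $d\Omega=d\omega+\delta\eta=0$, and $\delta\beta$ is normalized because $\beta$ is. At a unit, $\delta\beta(c,s_0s_0t)=\beta(f_2c,s_0t)=0$, and $\delta\beta(s_1u,s_0u')=-\beta(u,u')$ is skew-symmetric.
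\end{proof}

\section{Parallel transport}\label{sec:transport}

Throughout this section, $(X,\omega,\eta)$ is a (local) quasi-symplectic $2$-groupoid. We show that the kernel of $\omega$ at a triangle is determined by data attached to the three edges.

\subsection{Arrows and triangles}

For an arrow $e$, let $T_e=T_eX_1$, and equip $\TT_e=T_e\oplus T_e^*$ with the split symmetric form $\pair{(v,\alpha)}{(v',\alpha')}=\alpha(v')+\alpha'(v)$. For a triangle $\sigma$, let
\[
R_\sigma\subseteq\TT_{\sigma_{01}}\oplus\TT_{\sigma_{12}}\oplus\overline{\TT}_{\sigma_{02}}
\]
consist of the triples $\big((z_{01},\alpha_{01}),(z_{12},\alpha_{12}),(z_{02},\alpha_{02})\big)$, where $z\in T_\sigma X_2$ and
\begin{equation}\label{eqn:witness}
\iota_z\omega+f_2^*\alpha_{01}+f_0^*\alpha_{12}-f_1^*\alpha_{02}=0.
\end{equation}
The bar indicates the opposite form. We call $z$ a \emph{witness} for the triple. Since $\omega$ is skew-symmetric, $R_\sigma$ is isotropic.

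Suppose that $e$ goes from $x$ to $y$. For $p\in T_{s_0e}X_2$ and $p'\in T_{s_1e}X_2$, put
\begin{align*}
a^-p&=\big(f_1p-f_0p,\ \omega(p,s_0\,\cdot\,)\big)\in\TT_e, & \pi^-p&=[f_2p]\in E_x,\\
a^+p'&=\big(f_1p'-f_2p',\ \omega(p',s_1\,\cdot\,)\big)\in\TT_e, & \pi^+p'&=[f_0p']\in E_y.
\end{align*}
The maps $\pi^\pm$ are surjective. Both $a^-$ and $\pi^-$ vanish on $s_0T_e$, and both $a^+$ and $\pi^+$ vanish on $s_1T_e$.

\begin{lemma}\label{lemma:vertex}
For any triangle $\sigma$, the following triples belong to $R_\sigma$, where $p$ and $p'$ are based at the appropriate degeneracies of the edges of $\sigma$:
\begin{enumerate}
\item[(0)] $(a^-p,\,0,\,a^-p')$, whenever $\pi^-p=\pi^-p'$;
\item[(1)] $(-a^+p,\,a^-p',\,0)$, whenever $\pi^+p=\pi^-p'$;
\item[(2)] $(0,\,a^+p,\,a^+p')$, whenever $\pi^+p=\pi^+p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case $(j)$, let $w\in T_{s_j\sigma}X_3$ and $z'\in T_\sigma X_2$. For $j=0,1,2$, the equation $\delta\omega(w,s_jz')=0$ reads
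\begin{align}
\omega(f_1w-f_0w,z')+\omega(f_3w,s_0z'_{01})-\omega(f_2w,s_0z'_{02})&=0,\label{eqn:vertex0}\\
\omega(f_2w-f_1w,z')-\omega(f_3w,s_1z'_{01})+\omega(f_0w,s_0z'_{12})&=0,\notag\\
\omega(f_2w-f_3w,z')+\omega(f_0w,s_1z'_{12})-\omega(f_1w,s_1z'_{02})&=0.\notag
\end{align}
Let $z$ be the first argument in the first term. By the simplicial identities, its edges $(z_{01},z_{12},z_{02})$ are, respectively,
\begin{gather*}
\big((f_1-f_0)f_3w,\ 0,\ (f_1-f_0)f_2w\big),\\
\big(-(f_1-f_2)f_3w,\ (f_1-f_0)f_0w,\ 0\big),\\
\big(0,\ (f_1-f_2)f_0w,\ (f_1-f_2)f_1w\big).
\end{gather*}
So $z$ witnesses the triple $(j)$, with $(p,p')$ equal to $(f_3w,f_2w)$, $(f_3w,f_0w)$, or $(f_0w,f_1w)$.

It remains to find $w$ for given $p$ and $p'$. These two faces of $s_j\sigma$ meet in the unit arrow at $\sigma_j$. By hypothesis, $p$ and $p'$ agree on that arrow modulo $s_0TM$. We can make them agree exactly by adding to $p$ a degenerate vector on which the relevant $a^\pm$ vanishes. Then $w$ exists by (K).
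\end{proof}

\begin{lemma}\label{lemma:rigid}
If all faces of $z\in T_\sigma X_2$ vanish, then there is $c\in C_{\sigma_0}$, nonzero if $z$ is, such that $\omega(z,z')=\mu(c,z'_0)$ for all $z'\in T_\sigma X_2$. In particular, witnesses are unique.
\end{lemma}
\begin{proof}
By (K), there is $w\in T_{s_0\sigma}X_3$ with $f_0w=f_2w=0$ and $f_1w=z$. The vector $p=f_3w$, based at $s_0\sigma_{01}$, has vanishing faces. If $p=0$, then $w=0$ by uniqueness in (K), and so $z=0$. By \eqref{eqn:vertex0}, we have $\omega(z,z')=-\omega(p,s_0z'_{01})$. Repeating this step with $p$ in place of $z$ produces $c\in C_{\sigma_0}$ such that $\omega(p,s_0z'_{01})=-\omega(c,s_0s_0z'_0)$.
\end{proof}

\begin{prop}\label{prop:arrow}
The subspace $I_e=a^-(\ker\pi^-)\subseteq\TT_e$ is isotropic of dimension $m$, and $I_e^\perp=\im a^-+\im a^+$. The rule $a^-p+a^+p'\mapsto(\pi^-p,\pi^+p')$ defines an isometry
\begin{equation}\label{eqn:reduction}
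I_e^\perp/I_e\cong E_x\oplus\overline{E}_y.
\end{equation}
\end{prop}
\begin{proof}
At a unit arrow, for $u\in T_{1_x}X_1$, we have $\pi^-(s_1u)=\pi^+(s_0u)=[u]$ and
\begin{equation}\label{eqn:units}
\begin{split}
a^-(s_1u)&=\big(u-s_0f_0u,\ \omega(s_1u,s_0\,\cdot\,)\big),\\
a^+(s_0u)&=\big(u-s_0f_1u,\ \omega(s_0u,s_1\,\cdot\,)\big).
\end{split}
\end{equation}
Since $\omega$ is normalized, it follows that
\[
\pair{a^-s_1u}{a^-s_1u'}=\langle[u],[u']\rangle=-\pair{a^+s_0u}{a^+s_0u'}.
\]
By Lemma \ref{lemma:vertex}, $R_{s_0e}$ contains $(a^-s_1u,0,a^-p)$ when $\pi^-p=[u]$, as well as every $(0,a^+p',a^+p')$. Likewise, $R_{s_1e}$ contains $(0,a^+s_0u,a^+p')$ when $\pi^+p'=[u]$. As these two subspaces are isotropic, we get, for every arrow $e$,
\begin{equation}\label{eqn:isometric}
\pair{a^\pm p}{a^\pm\tilde p}=\mp\langle\pi^\pm p,\pi^\pm\tilde p\rangle,\qquad \pair{a^-p}{a^+p'}=0.
\end{equation}

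Put $P=\im a^-+\im a^+$ and $J=I_e+a^+(\ker\pi^+)$. By \eqref{eqn:isometric}, we have $J\subseteq P\subseteq J^\perp$, and the induced surjection $E_x\oplus\overline E_y\to P/J$ preserves the forms. It is therefore an isomorphism. Hence $2r\leq\dim J^\perp/J=2(m+r)-2\dim J$, so $\dim J\leq m$.

On the other hand, $\ker\pi^-$ contains the $m$-dimensional space $\ker f_0\cap\ker f_2$. If $p$ lies in this space and $a^-p=0$, then all faces of $p$ vanish and $\omega(p,s_0\,\cdot\,)=0$. Lemma \ref{lemma:rigid} and the nondegeneracy of $\mu$ give $p=0$. Thus $\dim I_e\geq m$. It follows that $J=I_e$ has dimension $m$, and that $P=I_e^\perp$.
\end{proof}

Having constant rank, $I$ and $I^\perp$ are smooth subbundles of $TX_1\oplus T^*X_1$. We refer to the image of $\xi\in I_e^\perp$ under \eqref{eqn:reduction} as its \emph{class}.

\begin{prop}\label{prop:triangle}
A triple belongs to $R_\sigma$ if and only if its entries lie in $I^\perp$ and their classes have the form
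\[
(u_0,-u_1),\qquad(u_1,u_2),\qquad(u_0,u_2),\qquad\text{with }u_i\in E_{\sigma_i}.
\]
\end{prop}
\begin{proof}
These triples form a space of dimension $3m+3r$, which is spanned by the triples in Lemma \ref{lemma:vertex}. So this space is contained in $R_\sigma$. By \eqref{eqn:dims}, it is maximal isotropic.
\end{proof}

\subsection{Holonomy}

For a skew form $b$ on $T_e$, let $\gr(b)=\{(v,\iota_vb)\}\subseteq\TT_e$. The intersection $\gr(b)\cap I_e^\perp$ has dimension at least $r$.

\begin{definition}
The form $b$ is \emph{admissible} if the map $\gr(b)\cap I_e^\perp\to E_x$, given by the first component of the class, is injective. The map is then bijective, and the classes of the elements of $\gr(b)\cap I_e^\perp$ are the pairs $(u,Uu)$ for a linear map $U:E_x\to E_y$. We call $U$ the \emph{transport} of $b$.
\end{definition}

The transport is an isometry because $\gr(b)$ is isotropic. Admissibility is an open condition on $(e,b)$, and the transport depends continuously on $(e,b)$.

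\begin{thm}\label{thm:holonomy}
\begin{enumerate}
\item Let $b_{01},b_{12},b_{02}$ be admissible forms at the edges of a triangle $\sigma$, with transports $U_{ij}$, and put $\hol=U_{02}^{-1}U_{12}U_{01}$. Then $\det\hol=1$, and
\[
\ker\big(\omega_\sigma+f_2^*b_{01}+f_0^*b_{12}-f_1^*b_{02}\big)\cong\ker(1+\hol).
\]
\item The form $\omega$ is nondegenerate on all of $X_2$ if and only if the zero form is admissible at every arrow and the holonomy of its transport around no triangle has eigenvalue $-1$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eqn:witness}, a vector $z$ lies in the kernel in (1) exactly when it witnesses a triple whose entries lie in the graphs $\gr(b_{ij})$. Witnesses are unique, so the kernel is isomorphic to $R_\sigma\cap\bigoplus\gr(b_{ij})$. By Proposition \ref{prop:triangle} and admissibility, this is the space of solutions of
\[
-u_1=U_{01}u_0,\qquad u_2=U_{12}u_1,\qquad u_2=U_{02}u_0,
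\]
which is isomorphic to $\ker(1+\hol)$. Since $X_2$ is even-dimensional, this space is even-dimensional. Every isometry $g$ of a pseudo-Euclidean space satisfies $\det g=(-1)^{\dim\ker(1+g)}$, so $\det\hol=1$.

For (2), it remains to see that nondegeneracy implies admissibility. Suppose that $\xi\in T_e\cap I_e^\perp$ has class $(0,u)$. Then $(0,\xi,\xi)\in R_{s_0e}$, and its witness lies in $\ker\omega$. Hence the witness vanishes, and so does $\xi$.
\end{proof}

\subsection{The Courant algebroid}

Higher Lie groupoids can be differentiated in general by taking jets \cite{severa:jets,lbs,cdh}. In our situation, Proposition \ref{prop:triangle} gives a direct construction, analogous to the construction of a Lie algebroid from invariant vector fields. Equip $TX_1\oplus T^*X_1$ with the twisted Dorfman bracket
\[
\dorf{(v,\alpha)}{(v',\alpha')}=\big([v,v'],\ L_v\alpha'-\iota_{v'}d\alpha-\iota_{v'}\iota_v\eta\big).
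\]
A \emph{lift} of $u\in\Gamma(E)$ is a section $\hat u$ of $I^\perp$ whose class at each arrow $e$ is $(u(f_1e),0)$.

\begin{prop}\label{prop:courant}
There is a unique bracket on $\Gamma(E)$ such that $\dorf{\hat u}{\hat u'}$ is a lift of $[u,u']$, for all lifts $\hat u$ of $u$ and $\hat u'$ of $u'$. With $\rho$ and $\langle\cdot,\cdot\rangle$, it makes $E$ a Courant algebroid. If $\beta$ is a primitive on a cover $Y$, then $(Y,\omega+\delta\beta,0)$ has the same Courant algebroid as $(X,\omega,\eta)$.
\end{prop}
\begin{proof}
Let $\hat u,\check u$ be two lifts of $u$, and $\hat u',\check u'$ two lifts of $u'$. At every triangle, the triples $(\hat u,0,\check u)$ and $(\hat u',0,\check u')$ lie in $R_\sigma$. Their unique witnesses form smooth vector fields $z,z'$ on $X_2$. The identity
\[
\iota_{[z,z']}\omega=L_z\iota_{z'}\omega-\iota_{z'}d\iota_z\omega-\iota_{z'}\iota_zd\omega,
\]
together with \eqref{eqn:witness} and $d\omega=-\delta\eta$, shows that $[z,z']$ witnesses $(\dorf{\hat u}{\hat u'},0,\dorf{\check u}{\check u'})$. Apply Proposition \ref{prop:triangle} to $\sigma=s_0e$. It says that $\dorf{\check u}{\check u'}$ at $e$ and $\dorf{\hat u}{\hat u'}$ at $1_x$ lie in $I^\perp$ and have the same class, of the form $(u'',0)$. So the bracket is well defined.

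A lift $\hat u$ takes values in $\im a^-$, so its vector part is $f_1$-related to $\rho(u)$. Also, $\pair{\hat u}{\hat u'}=f_1^*\langle u,u'\rangle$. The Jacobi identity, the Leibniz rule, the invariance of the pairing, and the identity $\langle[u,u],u'\rangle=\frac12\rho(u')\langle u,u\rangle$ are therefore inherited from the twisted Dorfman bracket.

Finally, if $a^-p=(v,\alpha)$ and $v'\in T_e$, then
\[
\delta\beta(p,s_0v')=-\beta(v,v')+\beta(f_2p,s_0f_1v')=-\beta(v,v').
\]
Thus adding $\delta\beta$ to $\omega$ changes lifts by the map $(v,\alpha)\mapsto(v,\alpha-\iota_v\beta)$. This map carries the bracket twisted by $\eta$ to the bracket twisted by $\eta-d\beta=0$.
\end{proof}

We say that $(X,\omega,\eta)$ \emph{integrates} this Courant algebroid.

\section{Transport systems}\label{sec:systems}

This section is independent of the preceding ones. It concerns an arbitrary pseudo-Euclidean vector bundle $E\to B$, that is, a real vector bundle with a nondegenerate symmetric bilinear form.

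\subsection{Definitions}

Let $\cG$ be the topological groupoid of linear isometries between fibers of $E$. We call an isometry from a fiber to itself \emph{bad} if it has determinant $1$ and has $-1$ as an eigenvalue. The bad elements form a closed subset of $\cG$ that is invariant under conjugation and inversion.

\begin{definition}\label{dfn:system}
A \emph{transport system} on $E$ is a subset $S\subseteq\cG$ that contains the identities, is closed under inversion, and has the following properties:
\begin{enumerate}
\item $S$ meets every connected component of $\Iso(E_x,E_y)$, for all $x,y\in B$;
\item no product of three composable elements of $S$ is bad.
\end{enumerate}
\end{definition}

Transport systems pull back along continuous maps of the base. If $B$ is a finite CW complex, then every compact transport system is contained in an open one: by compactness, property (2) persists in a neighborhood.

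We begin with a single pseudo-Euclidean space $F$. Let $G=O(F)$, and let $Z\subseteq G$ be the set of bad elements.

\begin{lemma}\label{lemma:generic}
The set $Z$ is nowhere dense. Given nonempty open sets $O_1,\dots,O_s\subseteq G$, there are $w_i\in O_i$ such that no product of three elements of $W=\{1,w_1^{\pm1},\dots,w_s^{\pm1}\}$ lies in $Z$.
\end{lemma}
\begin{proof}
We claim that $\{w:w^j\in Z\}$ is nowhere dense for every integer $j$. Since $\det(1+w^j)$ is analytic in $w$, it suffices to find in each component of $G$ an element none of whose powers is bad. In the identity component we take $1$, and in a component of determinant $-1$ we take a reflection. If $F$ is indefinite, there is one more component. There we take an isometry with eigenvalues $-2$ and $-\frac12$ on a hyperbolic plane that is the identity on the orthogonal complement.

A word of length at most three in $w_1,\dots,w_s$ either contains some $w_i$ exactly once or is a power of a single $w_i$. In both cases, it takes values in $Z$ only on a closed nowhere dense subset of $G^s$. There are finitely many such words.
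\end{proof}

\subsection{Attaching a cell}

The following lemma is the heart of the construction. The idea is to arrange that the isometries ending near the center of the new cell depend on their endpoint through only finitely many choices. A triangle with a vertex there then imposes finitely many conditions at each point of the opposite edge, and finitely many conditions can be met by a small perturbation of that edge.

\begin{lemma}\label{lemma:cell}
Let $B$ be a finite CW complex obtained from a subcomplex $B'$ by attaching one cell of positive dimension. If $E|_{B'}$ has a compact transport system, then so does $E$.
\end{lemma}
\begin{proof}
Let $t:B\to[0,4]$ be the function that vanishes on $B'$ and increases linearly along the radii of the cell, reaching $4$ at the center. The set $A=\{t\leq3\}$ deformation retracts onto $B'$, so $E|_A$ has a compact transport system $S$. Let $\cU\supseteq S$ be an open transport system on $E|_A$. Fix an isometric trivialization of $E$ over the disc $\{t\geq1\}$, and use it to identify the fibers there with $F$.

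Cover $\{1\leq t\leq3\}$ by finitely many closed subsets $L_k$, and choose points $z_k\in L_k$. Let $\cO_k$ be the set of isometries $E_x\to F$, with $t(x)\leq1$, that belong to $\cU$ when regarded as maps $E_x\to E_z$, for every $z\in L_k$. Let $\cO_{kl}$ be the set of elements of $G$ that belong to $\cU$ when regarded as maps $E_z\to E_{z'}$, for every $z\in L_k$ and $z'\in L_l$. These sets are open. Since $S$ is compact, we can take the $L_k$ so small that $\cO_k$ contains all elements of $S$ from any such $x$ to $z_k$, and $\cO_{kl}$ contains all elements of $S$ from $z_k$ to $z_l$. Then $\cO_k$ meets every component of every $\Iso(E_x,F)$ with $t(x)\le1$, and $\cO_{kl}$ meets every component of $G$.

\emph{Step 1: constants.} By Lemma \ref{lemma:generic}, we can choose finite sets $W_{kl}\subseteq\cO_{kl}$, each meeting every component of $G$, with the following property. If $W$ consists of $1$, the elements of all the $W_{kl}$, and their inverses, then no product of three elements of $W$ lies in $Z$.

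\emph{Step 2: frames.} By a \emph{frame} we mean a continuous family of isometries $E_x\to F$, defined for $x$ in a closed subset of $B$. For a finite set $\Phi$ of frames, let $\Phi(x)$ be the set of values at $x$ of the members that are defined at $x$. We will construct $\Phi$ such that
\begin{equation}\label{eqn:star}
w\psi\varphi^{-1}\notin Z\qquad\text{for all }x\in B,\quad \varphi,\psi\in\Phi(x),\quad w\in W.
\end{equation}
The set $\Phi$ will consist of the elements of $W$, regarded as frames over $\{t\geq1\}$, and of finite sets $\Phi_k$ of frames with values in $\cO_k$, such that $\Phi_k(x)$ meets every component of $\Iso(E_x,F)$ whenever $t(x)\leq1$.

The frames in $W$ satisfy \eqref{eqn:star} by Step 1. By compactness, there are finite sets $\Theta_k$ of frames that have the properties required of $\Phi_k$, except perhaps \eqref{eqn:star}. We treat the members $\theta$ of the sets $\Theta_k$ one at a time. Let $O$ be a connected neighborhood of $1\in G$ so small that $c\theta$ takes values in $\cO_k$, and $wcc'^{-1}\notin Z$, for all $c,c'\in O$ and $w\in W$. At a point $x$ in the domain of $\theta$, only finitely many frames have been placed in $\Phi$ so far. Since $Z$ is nowhere dense, there is $c\in O$ such that $c\theta(x)$ satisfies \eqref{eqn:star} with each of them, in both orders. This remains true on a closed neighborhood of $x$ in the domain of $\theta$, because $Z$ and the domains of the earlier frames are closed. Finitely many of these neighborhoods cover the domain of $\theta$, and we place the corresponding restrictions of the frames $c\theta$ in $\Phi_k$. Any two of these new frames satisfy \eqref{eqn:star} by the choice of $O$. After every $\theta$ has been treated, $\Phi$ has the required properties.

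\emph{Step 3: the remaining pairs.} Suppose that $t(x),t(y)\leq2$. The sets $\Phi(x)$ and $\Phi(y)$ are finite, so each component of $\Iso(E_x,E_y)$ contains an element $g\in\cU$ such that
\begin{equation}\label{eqn:opposite}
\psi g\varphi^{-1}\notin Z\qquad\text{for all }\varphi\in\Phi(x),\quad\psi\in\Phi(y).
\end{equation}
Condition \eqref{eqn:opposite} is open in $\cG$. Using finitely many local sections, we obtain a compact set $K\subseteq\cU$ of isometries over $\{t\leq2\}\times\{t\leq2\}$ that satisfy \eqref{eqn:opposite} and meet every component of every such $\Iso(E_x,E_y)$.

\emph{Step 4: the new system.} Put $\hat L_k=L_k\cup\{t\geq3\}$. Let $\hat S$ consist of the following isometries $E_x\to E_y$ and their inverses:
\begin{enumerate}
\item[(a)] the identities;
\item[(b)] the elements of $K$;
\item[(c)] the elements of $\Phi_k(x)$, where $t(x)\leq1$, $y\in\hat L_k$, and $t(y)\geq2$;
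\item[(d)] the elements of $W_{kl}$, where $x\in\hat L_k$, $y\in\hat L_l$, and $t(y)\geq2$.
\end{enumerate}
This set is compact, and it has property (1) of Definition \ref{dfn:system}.

To check property (2), consider a loop composed of three elements of $\hat S$. If all three vertices satisfy $t<3$, then all three factors lie in $\cU$, by the definitions of $\cO_k$ and $\cO_{kl}$. So the loop is not bad.

Otherwise, after a cyclic permutation, the loop has the form $z\to x\to y\to z$ with $t(z)\geq3$. Every element of $\hat S$ from a point $x$ to $z$ belongs to $\Phi(x)$. Hence the loop is $\psi g\varphi^{-1}$, with $\varphi\in\Phi(x)$, $\psi\in\Phi(y)$, and $g\in\hat S$. After inverting the loop if necessary, we may assume that $g$ itself appears in the list (a)--(d). In case (a), the loop is not bad by \eqref{eqn:star} with $w=1$. In case (b), it is not bad by \eqref{eqn:opposite}. In cases (c) and (d), we have $g\in\Phi(x)$, and $\psi\in W$ because $t(y)\geq2$. So \eqref{eqn:star} applies again.
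\end{proof}

\begin{thm}\label{thm:systems}
Every pseudo-Euclidean vector bundle over a manifold has an open transport system.
\end{thm}
\begin{proof}
There are no isometries between fibers of different signatures, so we may assume that the signature is constant. The bundle is then an orthogonal sum of a positive definite and a negative definite bundle. It is therefore pulled back from a product $B$ of two finite-dimensional real Grassmannians. The Schubert cells make $B$ a finite CW complex with one vertex. Over the vertex, Lemma \ref{lemma:generic} gives a finite transport system. By Lemma \ref{lemma:cell} and induction, there is a compact transport system over $B$. We enlarge it to an open one and pull it back.
\end{proof}

\section{From quasi-symplectic to genuinely symplectic $2$-groupoids}\label{sec:main}

We return to a (local) quasi-symplectic $2$-groupoid $(X,\omega,\eta)$. To combine Theorems \ref{thm:holonomy} and \ref{thm:systems}, we need to know which isometries occur as transports.

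\begin{lemma}\label{lemma:dense}
For every arrow $e$ from $x$ to $y$, the transports of admissible forms on $T_e$ are dense in some connected component of $\Iso(E_x,E_y)$.
\end{lemma}
\begin{proof}
If $r=0$, then $f_0:X_1\to M$ is \'etale. The vector part of $a^-p$ lies in $\ker f_0$, so $I_e=T_e^*$, and every form is admissible. Assume now that $r>0$.

By \eqref{eqn:reduction}, the space $E_x\oplus\overline E_y$ is split, so $\Iso(E_x,E_y)$ is nonempty. Choose an isotropic subspace $I'$ complementary to $I_e^\perp$. This identifies $\TT_e$ with the orthogonal sum of $I_e\oplus I'$ and $E_x\oplus\overline E_y$. For an isometry $U$, consider the maximal isotropic subspace
\[
\Lambda_U=I'\oplus\{(u,Uu):u\in E_x\}.
\]
The manifold of maximal isotropic subspaces of $\TT_e$ has two components, and two subspaces that meet in codimension one lie in different components. The graphs $\gr(b)$, which are the subspaces transverse to $T_e^*$, are dense in the component of $T_e$. Composing $U$ with a reflection changes the component of $\Lambda_U$. Hence there is a component of $\Iso(E_x,E_y)$ for all of whose elements $U$ the subspace $\Lambda_U$ is a limit of graphs $\gr(b_n)$.

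Since $\Lambda_U$ is transverse to $I_e^\perp$, the intersections $\gr(b_n)\cap I_e^\perp$ converge to $\Lambda_U\cap I_e^\perp$, which is the graph of $U$. So $b_n$ is admissible for large $n$, and its transport converges to $U$.
\end{proof}

At the units, we need a form that is compatible with the definition of a primitive. Define a skew form $\kappa$ on $T_{1_x}X_1$ by
\[
\kappa(u,u')=\omega(s_1u,s_0u')-\omega(s_1u',s_0u).
\]
Since $\omega$ is normalized, $s_0T_xM$ lies in the kernel of $\kappa$.

\begin{lemma}\label{lemma:unit}
The form $\frac12\kappa$ is admissible, and its transport is the identity of $E_x$.
\end{lemma}
\begin{proof}
By \eqref{eqn:units}, we have
\[
a^-(s_1u)+a^+(s_0u)=\big(2u-s_0f_0u-s_0f_1u,\ \iota_u\kappa\big).
\]
This element lies in $\gr(\frac12\kappa)$ and has class $([u],[u])$. It remains to show that $\gr(\frac12\kappa)\cap I=0$, since $\gr(\frac12\kappa)\cap I^\perp$ then has dimension $r$. For $c\in C_x$, we have $a^+c\in I$, and the covector part of $a^+c$ takes the value $\mu(c,t)$ on $s_0t$. As $\mu$ is nondegenerate and $\dim I=m$, every nonzero element of $I$ has a covector part that is nonzero on $s_0T_xM$. No element of $\gr(\frac12\kappa)$ has this property.
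\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $(X,\omega,\eta)$ be a (local) quasi-symplectic $2$-groupoid. There exist a cover $Y$ of $X$ and a primitive $\beta$ on it such that $\Omega=\omega+\delta\beta$ is a symplectic form on $Y_2$. The pair $(Y,\Omega)$ is a (local) genuinely symplectic $2$-groupoid, with the same base and the same dimensions as $X$, and it integrates the same Courant algebroid.
\end{thm}
\begin{proof}
By Theorem \ref{thm:systems}, there is an open transport system $\cU$ on $E$.

Identify a tubular neighborhood $N_0$ of the units in $X_1$ with the normal bundle $E$. Since $\eta$ is closed and $s_0^*\eta=0$, the radial homotopy operator gives a $2$-form $\beta'$ on $N_0$ that satisfies $d\beta'=\eta$ and vanishes at every point of $M$. Choose a connection $\nabla$ on $E$, let $v$ be the tautological section over $N_0$, and put $\vartheta=\frac14\kappa(v,\nabla v)$. Then $\beta=\beta'+d\vartheta$ satisfies $d\beta=\eta$ and equals $\frac12\kappa$ along $M$. By Lemma \ref{lemma:unit}, we may shrink $N_0$ so that $\beta$ is admissible, with transport in $\cU$, at every point of $N_0$.

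Now let $e$ be any arrow. The set $\cU$ is open and meets every component of $\Iso(E_x,E_y)$. By Lemma \ref{lemma:dense}, there is an admissible form $b$ on $T_e$ whose transport lies in $\cU$. On a coordinate ball around $e$, choose a $2$-form with differential $\eta$, and add a form with constant coefficients to make its value at $e$ equal to $b$. On a smaller ball, this form is everywhere admissible with transport in $\cU$. Countably many such balls $N_1,N_2,\dots$ cover $X_1$.

We have constructed a cover $Y$ and a primitive $\beta$. At any triangle of $Y$, the form $\Omega$ is of the type considered in Theorem \ref{thm:holonomy}(1). Its holonomy has determinant $1$ and is a product of three elements of $\cU$, so it does not have eigenvalue $-1$. Hence $\Omega$ is nondegenerate. The remaining assertions follow from Lemmas \ref{lemma:refine} and \ref{lemma:primitive} and Proposition \ref{prop:courant}.
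\end{proof}

\begin{cor}
A Courant algebroid integrates to a quasi-symplectic $2$-groupoid if and only if it integrates to a genuinely symplectic $2$-groupoid.
\end{cor}

\begin{remark}
The simplicial manifolds $X$ and $Y$ have the same germ along $M$. If $\eta=0$, then $\beta$ is closed, and Lemma \ref{lemma:primitive} shows that $\omega$ and $\Omega$ are equivalent on $Y$ in the sense of \cite[\S2]{mt:constant}. If also $\kappa=0$, then $\beta=0$ on $N_0$, and the germ of the form is unchanged too.
\end{remark}

\begin{remark}
We have not used the injectivity of the higher horn maps. Theorem \ref{thm:main} therefore holds, with the same proof, for Lie $3$-groupoids whose $3$-horn maps are \'etale.
\end{remark}

\section{Applications}\label{sec:applications}

In this section we apply Theorem \ref{thm:main} to the known global examples, and we show that passing to a cover is necessary.

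\subsection{Symplectic double groupoids}

Let $(D,\omega_D)$ be a symplectic double groupoid with side groupoids $V$ and $H$ over $M$. Write $\mathsf s_V,\mathsf t_V:D\to V$ and $\mathsf s_H,\mathsf t_H:D\to H$ for the source and target maps. By \cite[Theorem 4.5]{mt:double}, the bar construction $X=\barW ND$ is a local Lie $2$-groupoid, and it is a Lie $2$-groupoid if $D$ is \emph{full}, meaning that $(\mathsf s_V,\mathsf s_H):D\to V\times_MH$ is onto. We have $X_1=V\times_MH$ and $X_2=V\times_MD\times_MH$, with
\begin{align*}
f_0(g,\alpha,h)&=(\mathsf s_V\alpha,h),&f_1(g,\alpha,h)&=(g\cdot\mathsf t_V\alpha,\ \mathsf s_H\alpha\cdot h),\\
s_0(g,h)&=(1,1(g),h),&s_1(g,h)&=(g,1(h),1).
\end{align*}
The pullback $\omega$ of $\omega_D$ to $X_2$ is closed and satisfies $\delta\omega=0$ \cite[Proposition 6.2]{mt:double}.

\begin{cor}
For every symplectic double groupoid $D$, some cover of $\barW ND$ is a local genuinely symplectic $2$-groupoid over $M$, with form $\omega+\delta\beta$ for a closed $2$-form $\beta$. If $D$ is full, then it is a genuinely symplectic $2$-groupoid.
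\end{cor}
\begin{proof}
We must check that $(X,\omega,0)$ is quasi-symplectic, as indicated in \cite[\S2]{mt:constant}. The unit submanifolds $V,H\subseteq D$ are Lagrangian, so $\omega$ is normalized. Along $M$, we have $TV\cap TH=TM$ and $E=TV/TM\oplus TH/TM$. The form $\langle\cdot,\cdot\rangle$ is the pairing of the two summands given by $\omega_D$, which is nondegenerate.

The bundle $C$ is identified with $\ker\mathsf s_V\cap\ker\mathsf s_H$, which has rank $m$, and $\mu(\gamma,t)=\omega_D(\gamma,t)$. If $\mu(\gamma,\cdot)=0$, then $\gamma$ lies in the symplectic orthogonal $TV+TH$ of $TM$. Write $\gamma=v+k$ accordingly. The equation $\mathsf s_V\gamma=0$ gives $v\in TM$. Hence $\gamma\in TH$, and $\gamma=\mathsf s_H\gamma=0$.
\end{proof}

\subsection{Quadratic Lie algebras}

Let $G$ be a Lie group with an invariant nondegenerate symmetric form on its Lie algebra. The Cartan $3$-form on $G$ and the $2$-form on $G\times G$ of \cite{weinstein} make the nerve of $G$ a quasi-symplectic $2$-groupoid; see \cite{cz}. Of the three models of the classifying stack compared in \cite{cz}, this one has a nonzero $3$-form in general, the second is infinite-dimensional, and the third is local and requires a Manin triple. Theorem \ref{thm:main} gives a genuinely symplectic model with one object, for every such $G$. Its arrows form a disjoint union of open subsets of $G$, and its triangles form a disjoint union of open subsets of $G\times G$.

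\subsection{Exact Courant algebroids}

Let $X(M)$ be the Lie $2$-groupoid obtained by applying Lemma \ref{lemma:refine} to the nerve of the pair groupoid of $M$ and the submersion $M\times T^*M\to M\times M$, with the units lifted by the zero section. A triangle of $X(M)$ consists of three points and one covector for each edge. Let $\beta_0$ be the pullback to $M\times T^*M$ of the canonical symplectic form on $T^*M$. Then $X(M)$ is the Lie $2$-groupoid \cite[(1.3)]{mt:double}, and $\delta\beta_0$ is, up to sign, the degenerate form found there.

\begin{cor}
Every exact Courant algebroid over any manifold $M$ integrates to a genuinely symplectic $2$-groupoid $Y$, with $Y_0=M$ and $\dim Y_2=6\dim M$.
\end{cor}
\begin{proof}
Let $\chi$ be a closed $3$-form on $M$, and put $\omega=\delta\beta_0$ and $\eta=\delta\chi$. The equations in Definition \ref{dfn:quasi} hold. We identify $C$ with $T^*M$, and $E$ with $TM\oplus T^*M$ by means of the vectors $(t,\xi)$ at a unit whose second component is vertical. With the convention $\beta_0=dp\wedge dq$, formula \eqref{eqn:pairings} gives $\mu(\xi,t)=\xi(t)$ and $\langle(t,\xi),(t',\xi')\rangle=\xi(t')+\xi'(t)$. So $(X(M),\omega,\eta)$ is quasi-symplectic.

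For any arrow $e$, the vector $p\in T_{s_0e}X_2$ with faces $f_0p=0$, $f_1p=(t,0)$, and $f_2p=(t,\xi)$ satisfies $a^-p=((t,0),f_1^*\xi)$. Thus sections of $TM\oplus T^*M$ are lifted by pulling them back from the first factor of $M\times T^*M$. Since $\eta=f_0^*\chi-f_1^*\chi$, the bracket of Proposition \ref{prop:courant} is
\[
[(t,\xi),(t',\xi')]=\big([t,t'],\ L_t\xi'-\iota_{t'}d\xi+\iota_{t'}\iota_t\chi\big).
\]
Every exact Courant algebroid is of this form, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The need for a cover}

Our last result determines when the degenerate form of \cite{mt:double} can be corrected on $X(M)$ itself.

\begin{thm}\label{thm:parallel}
The Lie $2$-groupoid $X(M)$ is genuinely symplectic for some $2$-form if and only if $M$ is parallelizable. In that case, the form can be chosen so that $X(M)$ integrates the standard Courant algebroid.
\end{thm}
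\begin{proof}
Suppose that $\omega$ makes $X(M)$ genuinely symplectic. By Theorem \ref{thm:holonomy}(2), every arrow has a transport, which varies continuously. Fix $x\in M$. The transports along the arrows $(x,0_y)$, for $y\in M$, trivialize $E$ as a pseudo-Euclidean bundle.

For $c\in C$, the vector part of $a^-c$ vanishes. By \eqref{eqn:isometric}, the subbundle $\pi^-(C)\cong T^*M$ of $E$ is therefore isotropic, and it has half the rank of $E$. An isotropic subbundle of rank $m$ in the trivial bundle $M\times\R^{m,m}$ projects isomorphically onto $M\times\R^m$. Hence $T^*M$ is trivial.

Conversely, let $\theta\in\Omega^1(M;\R^m)$ be a coframe, and use it to write arrows as triples $(x,y,\xi)$ with $\xi\in\R^m$, so that $\beta_0=d(\xi\cdot\theta_y)$. The form $\beta=\frac12d\big(\xi\cdot(\theta_x-\theta_y)\big)$ is a primitive on the trivial cover, for $\eta=0$. We have $\delta\beta_0+\delta\beta=d\lambda$, where
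\[
2\lambda=(\xi_{01}-\xi_{02})\cdot\theta_{x_0}+(\xi_{01}+\xi_{12})\cdot\theta_{x_1}+(\xi_{12}-\xi_{02})\cdot\theta_{x_2}.
\]
The three coefficients depend invertibly on $(\xi_{01},\xi_{12},\xi_{02})$. So $\lambda$ is the pullback of the tautological $1$-form by a diffeomorphism $X(M)_2\to T^*(M^3)$, and $d\lambda$ is symplectic. The Courant algebroid is the standard one by Proposition \ref{prop:courant}.
\end{proof}

For example, the standard Courant algebroid of $S^2$ has a genuinely symplectic integration on a cover of $X(S^2)$, but none on $X(S^2)$. We do not know whether Theorem \ref{thm:main} has an analogue for symplectic $NQ$-manifolds of degree greater than two. Our proof relies on the fact that, once one vertex of a triangle is fixed, the remaining vertices lie on a single edge.

\end{document}
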